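\documentclass[runningheads,a4paper]{llncs}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,booktabs,enumitem}
\usepackage[hidelinks]{hyperref}

\spnewtheorem{proc}{Procedure}{\bfseries}{\rmfamily}

\newcommand{\pnot}{\mathbf{not}\;}
\newcommand{\SP}{\mathsf{S}}
\newcommand{\pred}{\mathit{Pred}}
\newcommand{\predpol}{\mathit{Pred}^{\pm}}
\newcommand{\fun}{\mathit{Fun}}
\newcommand{\rules}{\mathsf{rules}}
\newcommand{\xs}{\mathbf{x}}
\newcommand{\fp}{\mathsf{p}}
\newcommand{\fq}{\mathsf{q}}
\newcommand{\ff}{\mathsf{f}}
\newcommand{\Vph}{V_{\mathrm{ph}}}
\newcommand{\Vnh}{V_{\mathrm{nh}}}
\newcommand{\Vpb}{V_{\mathrm{pb}}}
\newcommand{\Vnb}{V_{\mathrm{nb}}}

\begin{document}

\title{Projective Beth Definability for Answer Set Programs:
A Short Proof via Deletion of Literals}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{Definability for Answer Set Programs via Deletion of Literals}
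\institute{}
\maketitle

\begin{abstract}
Heuer and Wernhard showed that a first-order entailment expresses whether a
logic program can be rewritten into a given set of predicates, up to strong
equivalence and relative to a background program. They also showed that the
rewritten program can be computed via a universal Craig-Lyndon interpolant. We
give a short proof of this theorem, for the same entailment and for programs
with variables and arbitrary function symbols, that invokes no interpolation
theorem and no proof calculus. The right side of the entailment is
instantiated and multiplied out, literals absent from the instantiated left
side are deleted, and the remaining clauses are read as rules. Besides the
known classical encoding of strong equivalence, we assume only compactness of
propositional logic. The argument also covers restrictions on the positions of
predicates in rules.
\end{abstract}

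\section{Introduction}

In answer set programming, a logic program stands for its stable models, or
\emph{answer sets}~\cite{gl}. Adding rules can both create and destroy answer
sets. The appropriate criterion for rewriting a part of a program is therefore
\emph{strong equivalence}~\cite{lpv}: two programs are strongly equivalent if
their answer sets agree no matter which rules are added to both.

Heuer and Wernhard~\cite{hw} studied rewriting into a prescribed vocabulary.
Given are programs $P,Q$ and a set~$V$ of predicates. Wanted is a program~$R$
over~$V$ for which $P \cup R$ is strongly equivalent to $P \cup Q$. Their main
theorem says that $R$ exists exactly if a certain first-order entailment
holds, and that $R$ can then be computed via a universal Craig-Lyndon
interpolant of its two sides.

Their proof rests on three results. The first is first-order Craig-Lyndon
interpolation, in a strengthened form that guarantees universal interpolants,
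which they take from a method for clausal tableaux~\cite{w:tableaux}. The
second characterizes the formulas that encode programs and provides a decoding
procedure for them. The third, \emph{LP-interpolation}, converts the
interpolant into one that meets this characterization. Recent work by
Wernhard~\cite{w:mints,w:ht} recasts the conversion for the propositional
logic of here-and-there, but still starts from a preliminary interpolant
supplied by another method. We know of no other proof of the theorem for
programs with variables.

Here we replace these three results by Herbrand's theorem and two lemmas of a
few lines each. Two observations make this possible. First, the sides of the
entailment are built from universally closed clauses and have the same
function symbols. After instantiation we may thus keep all terms as they are
and only have to get rid of unwanted literals, which can simply be
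\emph{deleted}. Second, the encoding of~$R$ need not be equivalent to the
clauses that remain. It only has to lie between the two sides of the
entailment. We may thus read these clauses as rules, without asking whether
they encode a program.

\textit{Structure of the Paper.} Section~\ref{sec-background} recalls the
encoding of strong equivalence and Herbrand's theorem. The proof, an example
and the variation for positions in rules follow in Sect.~\ref{sec-main}.
Section~\ref{sec-conclusion} discusses related work and the origin of the
ingredients.

\section{Background}
\label{sec-background}

\subsection{Notation}

We use classical first-order logic without equality and count constants as
functions. Atoms and their negations are \emph{literals}, disjunctions of
literals are \emph{clauses}, and conjunctions of clauses are \emph{clausal
formulas}. Empty disjunctions and conjunctions are permitted. A clause with
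two complementary literals is \emph{tautological}. A literal \emph{occurs} in
a clausal formula if it is a disjunct of one of its clauses, so the
literal~$A$ does not occur in~$\lnot A$.

We write $\forall K$ for the universal closure of~$K$. Between quantifier-free
formulas, $\models$ is read propositionally, with distinct atoms as
independent propositional variables. This relation is decidable, and
$K \models H$ implies $\forall K \models \forall H$.

For a formula or program~$X$, the sets $\pred(X)$ and $\fun(X)$ collect its
predicates and its functions. For a formula~$F$, the set $\predpol(F)$
collects the predicates paired with the polarities of their occurrences, where
negations and antecedents of implications reverse polarity. A
\emph{Craig-Lyndon interpolant} of sentences $F$ and~$G$ is a sentence~$J$
with $F \models J \models G$, with
$\predpol(J) \subseteq \predpol(F) \cap \predpol(G)$ and with
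$\fun(J) \subseteq \fun(F) \cap \fun(G)$. Our interpolants have the form
$\forall H$ with $H$ clausal, and hence are \emph{universal}.

An entailment remains true if predicates are replaced, uniformly on both
sides, by predicates of the same arity. Indeed, a countermodel to the new
entailment gives one to the old if each predicate is interpreted as its
replacement.

\subsection{The Classical Encoding of Strong Equivalence}

A \emph{program} is a finite set of \emph{rules}
\[
A_1; \ldots; A_k; \pnot A_{k+1}; \ldots; \pnot A_l \leftarrow
A_{l+1}, \ldots, A_m, \pnot A_{m+1}, \ldots, \pnot A_n,
\]
with $0 \leq k \leq l \leq m \leq n$ and atoms $A_i$ that may contain
variables and functions. From left to right, the four groups of atoms are the
\emph{positive head}, \emph{negative head}, \emph{positive body} and
\emph{negative body}. Each program predicate~$p$ has two classical copies
$p^0$ and $p^1$, and each atom~$A$ accordingly has copies $A^0$ and~$A^1$.

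\begin{definition}
\label{def-gamma}
The \emph{clause of a rule} has a literal for each of the atoms
$A_1,\ldots,A_n$, chosen as follows.
\begin{center}\upshape\small
\begin{tabular}{l@{\quad}c@{\quad}c@{\quad}c@{\quad}c}
$A$ is in & positive head & negative head & positive body & negative body\\
\midrule
Literal & $A^0$ & $\lnot A^1$ & $\lnot A^0$ & $A^1$
\end{tabular}
\end{center}
For a program~$P$, let $\gamma^0(P)$ be the conjunction of the universally
closed clauses of its rules, and let $\gamma^1(P)$ be $\gamma^0(P)$ with every
$p^0$ replaced by~$p^1$. With $\xs$ standing for a tuple of distinct variables
of suitable length, put
\[
\textstyle
\gamma(P) = \gamma^0(P) \land \gamma^1(P), \qquad
\SP_P = \bigwedge_{p \in \pred(P)} \forall \xs\,(\lnot p^0(\xs) \lor p^1(\xs)).
\]
\end{definition}

As in~\cite{hw}, the only fact needed about answer sets is the following
standard criterion, which goes back to~\cite{lpv,lin}.

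\begin{proposition}[\cite{heuer}, see also \cite{fl}]
\label{prop-se}
Programs $P_1$ and $P_2$ are strongly equivalent iff\/
$\SP_{P_1 \cup P_2} \land \gamma(P_1) \equiv
 \SP_{P_1 \cup P_2} \land \gamma(P_2)$.
\end{proposition}

\subsection{Instantiation with Herbrand's Theorem}
\label{sec-herbrand}

Fix a finite set of functions and a finite nonempty set of variables. Let
$T_d$ be the finite set of terms over these symbols with depth at most~$d$,
where variables and constants have depth~$0$. For a clausal formula~$K$, let
$K_d$ be the conjunction of all instances of its clauses obtained by
substituting members of~$T_d$ for the variables. Clearly
$\forall K \models \forall K_d$. We use Herbrand's theorem in the following
form.

\begin{proposition}[Herbrand]
\label{prop-herbrand}
Let $K$ and $N$ be clausal formulas over the fixed functions, where $N$ has
only fixed variables. If $\forall K \models \forall N$, then $K_d \models N$
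for some~$d$.
\end{proposition}
\begin{proof}
Otherwise, since the sets $T_d$ increase, propositional compactness gives an
assignment that satisfies all $K_d$ and falsifies~$N$. Read as a term
structure with domain $\bigcup_d T_d$, it satisfies $\forall K$ and falsifies
$\forall N$. \qed
\end{proof}

\section{Definability for Logic Programs via Deletion of Literals}
\label{sec-main}

\subsection{Shortening Clauses and Reading Them as Rules}

Our first lemma says which literals can be deleted from an entailed clause.

\begin{lemma}[Deleting Literals]
\label{lem-delete}
Let $K$ be a clausal formula and $C$ a non-tautological clause with
$K \models C$. Let $D$ be $C$ without the literals that do not occur in~$K$.
Then $K \models D$.
\end{lemma}
\begin{proof}
Take an assignment that satisfies~$K$ and change it by making the deleted
literals false. Since $C$ is not tautological, this is possible and does not
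affect the literals of~$D$. No literal that occurs in~$K$ turns from true to
false. The new assignment thus satisfies~$K$, hence~$C$, hence~$D$. Therefore
the original one also satisfies~$D$. \qed
\end{proof}

The table in Definition~\ref{def-gamma} has one column for each of the four
kinds of superscripted literals. Read backwards, it turns \emph{every} clause
over superscripted predicates into a rule. For a conjunction~$H$ of such
clauses, let $\rules(H)$ be the resulting program, so that
$\gamma^0(\rules(H)) \equiv \forall H$. Our second lemma takes care of the
other half of the encoding.

\begin{lemma}[Entailed Rules]
\label{lem-rules}
Let $P$ and $R$ be programs. If\/ $\SP_P \land \gamma(P)$ entails
$\gamma^0(R)$, then it entails $\gamma(R)$.
\end{lemma}
\begin{proof}
Replace every $p^0$ by $p^1$ in the given entailment. As $\SP_P$ becomes
valid, this yields $\gamma^1(P) \models \gamma^1(R)$. \qed
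\end{proof}

\subsection{Effective Projective Definability}
\label{sec-definability}

Let $P$ and $Q$ be programs and let $V \subseteq \pred(P \cup Q)$. Call a
program~$R$ \emph{admissible} if $\pred(R) \subseteq V$ and
$\fun(R) \subseteq \fun(P \cup Q)$. Call it a \emph{solution} if, in addition,
$P \cup R$ is strongly equivalent to $P \cup Q$. Put
\[
B = \SP_{P \cup Q} \land \gamma(P), \qquad
F = B \land \gamma(Q), \qquad
G = (B \rightarrow \gamma(Q)).
\]
A prime on a formula indicates that the predicates $p^0$ and $p^1$ with
$p \notin V$ are replaced by fresh copies. The entailment considered
in~\cite{hw} is then $F \models G'$.

\begin{proc}[Instantiating and Deleting]
\label{proc-main}
\ \par\smallskip
\noindent\textsc{Input:} The clausal formulas $K$, $M$ and $N$ obtained by
dropping the quantifiers from $F$, $B'$ and $\gamma(Q)'$, respectively. Thus
$F \equiv \forall K$ and $G' \equiv (\forall M \rightarrow \forall N)$.

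\smallskip
\noindent\textsc{Method:} Form instances as in Sect.~\ref{sec-herbrand}, with
the functions of $P \cup Q$ and the variables of~$Q$ (or a single variable, if
$Q$ has none). For $d = 0,1,2,\ldots$ do:
\begin{enumerate}[label=\alph*.,ref=\alph*]
\item \label{step-multiply} Multiply $M_d \rightarrow N$ out into an
  equivalent clausal formula. That is, extend each clause of~$N$, in all
  possible ways, by the complement of one literal from each clause of~$M_d$.
  Discard the tautological clauses.
\item \label{step-delete} From the remaining clauses delete all literals that
  do not occur in~$K_d$. Call the resulting clausal formula~$H$.
\item \label{step-test} Stop if $K_d \models H$.
\end{enumerate}
\noindent\textsc{Output:} The formula $H$ and the program $\rules(H)$.
\end{proc}

The following is the main theorem of Heuer and
Wernhard~\cite[Sect.~3.3]{hw}, with the entailment and the construction made
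explicit.

\begin{theorem}[Effective Projective Definability]
\label{thm-main}
A solution exists iff $F \models G'$. In this case Procedure~\ref{proc-main}
stops, $\forall H$ is a universal Craig-Lyndon interpolant of $F$ and~$G'$,
and\/ $\rules(H)$ is a solution.
\end{theorem}

\begin{proof}
By Proposition~\ref{prop-se}, an admissible $R$ is a solution iff
$B \land \gamma(R) \equiv B \land \gamma(Q)$, that is, iff
$F \models \gamma(R) \models G$. Adding and removing primes preserves
entailment and leaves $\gamma(R)$ unchanged. Hence
\begin{equation}
\label{eq-between}\tag{$*$}
\text{an admissible $R$ is a solution \quad iff \quad}
F \models \gamma(R) \models G'.
\end{equation}
In particular, if a solution exists, then $F \models G'$.

Conversely, assume $F \models G'$, that is,
$\forall (K \land M) \models \forall N$. By Proposition~\ref{prop-herbrand}
there is a $d$ with $K_d \land M_d \models N$. For this~$d$, the formula $K_d$
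entails each clause produced in step~\ref{step-multiply}, and thus entails~$H$
by Lemma~\ref{lem-delete}. So the procedure stops. For the final values of $d$
and $H$ we obtain the following.
\begin{enumerate}[label=(\arabic*),leftmargin=2.6em]
\item \label{s-left} $F \models \forall H$.
  \hfill By step~\ref{step-test}, since $F \models \forall K_d$.
\item \label{s-ground} $H \land M_d \models N$.
  \hfill Since deleting literals strengthens a clause.
\item \label{s-right} $\forall H \models G'$.
  \hfill By \ref{s-ground}, since $\forall M \models \forall M_d$.
\end{enumerate}
Each literal of $H$ occurs in $K_d$. Moreover, it occurs in $N$ or its
complement occurs in~$M_d$. Hence
$\predpol(H) \subseteq \predpol(F) \cap \predpol(G')$. Also
$\fun(H) \subseteq \fun(P \cup Q) = \fun(F) = \fun(G')$. Thus $\forall H$ is a
universal Craig-Lyndon interpolant of $F$ and~$G'$.

Since $F$ and $G'$ share only the predicates $p^0,p^1$ with $p \in V$, the
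program $R = \rules(H)$ is defined and admissible. From
$\gamma^0(R) \equiv \forall H$ we get the two entailments required by
\eqref{eq-between}.
\begin{enumerate}[label=(\arabic*),leftmargin=2.6em,start=4]
\item $F \models \gamma(R)$.
  \hfill By \ref{s-left} and Lemma~\ref{lem-rules}, applied to $P \cup Q$.
\item $\gamma(R) \models G'$.
  \hfill By \ref{s-right}, since $\gamma(R) \models \gamma^0(R)$.
\end{enumerate}
So $R$ is a solution. \qed
\end{proof}

We illustrate the procedure with a run that stops in the first round.

\begin{example}
Consider the following input.
\[
\begin{array}[t]{ll}
P = & \fq(X) \leftarrow \fp(\ff(X)).\\
    & \fp(\ff(X)) \leftarrow \fq(X).
\end{array}
\qquad Q = \ \fq(X).
\qquad V = \{\fp\}
\]
Write $a^i$ for $\fp^i(\ff(X))$ and $u^i$ for the primed copy of $\fq^i(X)$.
Then $N = u^0 \land u^1$, and $M_0$ consists of six clauses:
\[
\lnot \fp^0(X) \lor \fp^1(X), \quad \lnot u^0 \lor u^1, \quad
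u^i \lor \lnot a^i, \quad a^i \lor \lnot u^i \qquad (i = 0,1).
\]
Every clause that survives step~\ref{step-multiply} contains $u^0$, therefore
also $a^0$, and exactly one of $a^1$ and $\lnot a^1$. Both cases arise.
Step~\ref{step-delete} deletes the primed literals as well as $\fp^0(X)$ and
$\lnot \fp^1(X)$. Up to repetitions, this leaves
$H = (a^0 \lor a^1) \land (a^0 \lor \lnot a^1)$, which is equivalent to~$a^0$
and entailed by~$K_0$. The returned rules are
\[
\fp(\ff(X)) \leftarrow \pnot \fp(\ff(X)). \qquad\qquad
\fp(\ff(X)); \pnot \fp(\ff(X)).
\]
Together they are strongly equivalent to the fact $\fp(\ff(X))$.
\end{example}

\begin{remark}
\label{rem-any}
The last paragraph of the proof uses only that $\forall H$ is an interpolant.
Any other universal Craig-Lyndon interpolant of $F$ and $G'$, for instance one
found by a theorem prover, can be brought into this form by prenexing and
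distributing. Its clauses, read as rules, are then also a solution.
\end{remark}

Two further facts can be read off the procedure. If a solution exists, then
there is one that uses only the variables of~$Q$ (at most one variable if $Q$
has none), however many variables $P$ has. And if all functions are constants,
then $T_d = T_0$ for all~$d$, so the first round decides whether a solution
exists.

\subsection{Restricting the Positions of Predicates}

The proof also works if each of the four positions in a rule has its own
vocabulary. Let $\Vph, \Vnh, \Vpb, \Vnb \subseteq \pred(P \cup Q)$. Now call
$R$ admissible if $\fun(R) \subseteq \fun(P \cup Q)$ and the predicates in its
positive heads, negative heads, positive bodies and negative bodies belong to
these four sets, respectively. Solutions are defined accordingly. The
position-constrained result of~\cite[Sect.~3.4]{hw} is the case $\Vpb = \Vnh$
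of the following corollary.

\begin{corollary}[Definability with Restricted Positions]
\label{cor-pos}
Assume $\Vph \subseteq \Vnb$ and $\Vpb \subseteq \Vnh$. One can compute a
sentence $G^*$ such that a solution exists iff $F \models G^*$. In this case
one can compute a universal Craig-Lyndon interpolant $\forall H$ of $F$
and~$G^*$ for which $\rules(H)$ is a solution.
\end{corollary}

\begin{proof}
Let $W$ consist of the literals $p^0(\xs)$ for $p \in \Vph$,
$\lnot p^1(\xs)$ for $p \in \Vnh$, $\lnot p^0(\xs)$ for $p \in \Vpb$, and
$p^1(\xs)$ for $p \in \Vnb$. A program $R$ over $\fun(P \cup Q)$ is admissible
iff all literals of $\gamma^0(R)$ are instances of members of~$W$. By the two
assumed inclusions, the same then holds for $\gamma(R)$. Let the prime now
rename \emph{all} predicates, and put
\[
\textstyle
E = \bigwedge_{L \in W} \forall (L \rightarrow L'), \qquad
G^* = (E \land B' \rightarrow \gamma(Q)').
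\]
For admissible $R$ we have $\gamma(R) \models G$ iff $\gamma(R) \models G^*$.
From left to right, this follows from
$\gamma(R) \land E \models \gamma(R)' \models G'$. From right to left, remove
the primes, which makes $E$ valid. Hence \eqref{eq-between} holds with $G^*$
in place of~$G'$.

Run Procedure~\ref{proc-main} with the clauses of $E \land B'$ as~$M$. Each
literal of~$H$ occurs in $K_d$ and so is unprimed. It is therefore the
complement of an unprimed literal of~$M_d$, and thus an instance of a member
of~$W$. Hence $\rules(H)$ is admissible. The rest of the proof of
Theorem~\ref{thm-main} applies with $G^*$ in place of~$G'$. \qed
\end{proof}

\section{Conclusion}
\label{sec-conclusion}

Effective projective definability of logic programs follows from Herbrand's
theorem by deleting literals from clauses. The interpolant in the theorem is
produced by the argument instead of being imported. There is no induction over
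proofs or formulas, no replacement of terms by quantified variables, and no
need to characterize or decode encodings of programs.

The closest work is that of Heuer and Wernhard~\cite{hw}. The theorem, the
entailment and the correspondence between clauses and rules are theirs, and
the use of a renamed copy goes back to Craig~\cite{craig}. The replacement of
superscripts in Lemma~\ref{lem-rules} is the idea behind their
LP-interpolation. Indeed, our $\gamma(R)$ is equivalent to the LP-interpolant
they would form from $\forall H$. They form that formula first and then have
to recover a program from it, whereas we have the program from the start. The
formula~$E$ in Corollary~\ref{cor-pos} adapts their auxiliary axioms. Their
characterization of encodings and their LP-interpolation theorem have uses of
their own and are not reproved here.

Interpolation for here-and-there and equilibrium logic was studied earlier by
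Gabbay, Pearce and Valverde~\cite{gpv}. For the propositional case, Wernhard
transferred the method of~\cite{hw} to a sequent system~\cite{w:mints}, and
then justified it semantically through a three-valued logic that mediates
between here-and-there and classical logic~\cite{w:ht}. The latter work also
yields uniform interpolants, which we do not consider.

Our classical ingredients are known as well. Lemma~\ref{lem-delete} is a form
of the pure literal principle of Davis and Putnam~\cite{dp}. Koopmann,
Wernhard and Wolter~\cite{kww} describe the dual of our deletion step, which
obtains propositional interpolants by dropping atoms from a disjunctive normal
form. Reducing first-order to propositional interpolation with Herbrand's
theorem is a standard route~\cite{harrison,w:survey}. In general it ends with
a \emph{lifting} stage that replaces unshared terms by suitably ordered
quantified variables. Here the terms are built from shared functions and the
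variables of~$Q$, so universal closure suffices. Our contribution is the
observation that these elementary means already give the whole theorem.

Procedure~\ref{proc-main} is designed for ease of verification and has not
been implemented. Multiplying out can take time exponential in the size
of~$M_d$, and the rules obtained may be redundant. For practical synthesis one
would rather take the interpolant from a prover, as in~\cite{hw}. By
Remark~\ref{rem-any}, the proof given here justifies that route too.

\end{document}
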